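\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theorembodyfont{\rmfamily}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
}

\newcommand{\qed}{\hfill\mbox{\rule{.07in}{.1in}}}
\newenvironment{proof}{\vspace{1ex}\noindent{\bf Proof}\hspace{0.5em}}{\qed\vspace{1ex}}
\newenvironment{pfof}[1]{\vspace{1ex}\noindent{\bf Proof of #1}\hspace{0.5em}}{\qed\vspace{1ex}}

\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cW}{{\mathcal W}}
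\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\dist}{\operatorname{dist}}

\title{On the Validity of the $0$--$1$ Test for Finite-Dimensional Chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a finite-dimensional time series is determined, up to the
zero entropy part of the dynamics, by its component in any set of frequencies
of positive measure. Consequently the $0$--$1$ test for chaos returns $1$
with probability one for every such series of positive entropy. This covers
H\"older observables of Lipschitz maps, with no assumption of mixing,
hyperbolicity or differentiability, and the dimension hypothesis is sharp.
We also find the exact smoothness needed for the test to return $0$ for
quasiperiodic dynamics.
\end{abstract}

\section{Introduction}
\label{sec-intro}

The $0$--$1$ test for chaos was introduced by Gottwald and
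Melbourne~\cite{GM04,GM05}. From a scalar time series it produces a number
that should be $0$ for regular dynamics and $1$ for chaotic dynamics.
In~\cite{GM09} they obtained the value $0$ for sufficiently smooth observables
of quasiperiodic systems. They obtained the value $1$ when autocorrelations
decay exponentially, or decay summably in the presence of hyperbolicity, and
left open what happens when these hypotheses are dropped.

In this paper we replace both hypotheses by positivity of the entropy. The only
other assumption is a bound on the amount of information in a block of data,
which holds for H\"older observables of every Lipschitz map on a compact set of
finite box dimension. We deduce this from a stronger result, which says that
such data can be recovered from an arbitrarily narrow band of frequencies.

We begin with the definition of the test. Let $f$ be an ergodic
measure-preserving map of a standard probability space $(X,\mu)$, and let
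$v:X\to\R$ lie in $L^2$. For $c\in\T=\R/2\pi\Z$, put
$p_c(n)=\sum_{j=0}^{n-1}e^{ijc}v\circ f^j$. By the ergodic theorem, the
mean-square displacement satisfies
\[
M_c(n)=\lim_{N\to\infty}\frac1N\sum_{j=1}^N|p_c(j+n)-p_c(j)|^2=\|p_c(n)\|_2^2
\]
almost surely. The output of the test and the power spectrum are
\[
K_c=\lim_{n\to\infty}\frac{\log M_c(n)}{\log n},\qquad
S(c)=\lim_{n\to\infty}\frac{M_c(n)}{n},
\]
when these limits exist. We write $K_c^+$ for the upper limit corresponding to
$K_c$, and $|E|$ for the Lebesgue measure of $E\subset\T$.

\begin{defn} \label{def-fd}
Let $H_n(v)$ be the Shannon entropy of the random vector
\[
\bigl(\lfloor 2^nv\rfloor,\lfloor 2^nv\circ f\rfloor,\dots,
\lfloor 2^nv\circ f^{n-1}\rfloor\bigr).
\]
The time series of $v$ is \emph{finite-dimensional} if
$d(v)=\liminf_{n\to\infty}H_n(v)/n<\infty$.
\end{defn}

Thus $n$ observations, each recorded to $n$ binary places, should carry
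information of order $n$ rather than $n^2$. The next proposition explains the name.

\begin{prop} \label{prop-fd}
Let $X$ be a compact metric space of finite upper box dimension and let $\mu$ be
a Borel measure. Then $d(v)<\infty$ in each of the following cases.
\begin{itemize}
\item[(a)] $f$ is Lipschitz and $v$ is H\"older.
\item[(b)] There are $\alpha\in(0,1]$, a countable Borel partition $\{X_i\}$
of finite entropy, and constants $\Lambda_i\ge1$ with
$\sum_i\mu(X_i)\log\Lambda_i<\infty$, such that on $X_i$ the map $f$ is
Lipschitz and $v$ is $\alpha$-H\"older, both with constant $\Lambda_i$.
\end{itemize}
\end{prop}

Passing to the natural extension does not change the law of the time series.
When discussing spectra and entropy we therefore take $f$ to be invertible, so
that $Uw=w\circ f$ is unitary on $L^2(X;\C)$. We identify the unit circle with
$\T$. For a Borel set $E\subset\T$, let
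\[
v_E=1_E(U)v
\]
be the spectral projection of $v$. The series $v_E\circ f^k$, $k\in\Z$, is the
output of the ideal filter that passes the frequencies in $E$ and removes all
others. Let $\cA_E$ be the $\sigma$-algebra generated by this series, and let
$h(v_E)$ be the Kolmogorov--Sinai entropy of $f$ on $\cA_E$. Taking $E=\T$
defines $h(v)$. Let $\cP$ be the Pinsker $\sigma$-algebra, the largest invariant
$\sigma$-algebra of zero entropy. Then $h(v)=0$ if and only if $v$ is
$\cP$-measurable. All statements about $\sigma$-algebras are modulo null sets.

Our main results are the following.

\begin{thm} \label{thm-band}
Suppose that $d(v)<\infty$, and let $E\subset\T$ be any Borel set with $|E|>0$.
Then $v$ is measurable with respect to $\cA_E\vee\cP$. In particular,
$h(v_E)=h(v)$. If $\cP$ is trivial, then the filtered series determines the
original series almost surely.
\end{thm}

\begin{thm} \label{thm-test}
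Suppose that $d(v)<\infty$ and $h(v)>0$. Then for almost every $c$, the power
spectrum exists, $0<S(c)<\infty$, and $K_c=1$.
\end{thm}

\begin{cor} \label{cor-lip}
Let $f$ be a Lipschitz map of a compact metric space $X$ of finite upper box
dimension, and let $\mu$ be any ergodic Borel probability measure of positive
entropy. Let $\alpha\in(0,1]$. Then $K_c=1$ for almost every $c$, for every
$\alpha$-H\"older observable that is not $\cP$-measurable. The excluded
observables form a closed subspace of infinite codimension in the space of
$\alpha$-H\"older functions.
\end{cor}

\begin{rmk}
(a) The recovery in Theorem~\ref{thm-band} is nonlinear, since the removed
component $v-v_E$ is orthogonal to every term of the filtered series.

(b) Suppose that $\cP$ is generated by finitely many sets permuted cyclically by
$f$, as is the case for hyperbolic SRB measures of $C^2$
diffeomorphisms~\cite{Ledrappier84}. Then Corollary~\ref{cor-lip} excludes only
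the observables that are almost everywhere constant on each of these sets.
\end{rmk}

\begin{example}
The results apply to all $C^1$ maps of compact manifolds, and to continuous
piecewise affine maps such as the Lozi maps on any compact invariant set. They
also apply to the two-dimensional Navier--Stokes equations on a periodic domain
with a steady force. There the global attractor is compact and has finite box
dimension, and the time-$\tau$ map is Lipschitz on it~\cite{Temam}. Suppose that
this map has an ergodic measure of positive entropy. The real and imaginary
parts of the Fourier coefficients of the velocity separate points, so they are
not all $\cP$-measurable. Each one that is not gives $K_c=1$ for almost every $c$.
\end{example}

\paragraph{Sharpness}
In Section~\ref{sec-sharp} we show that Theorems~\ref{thm-band}
and~\ref{thm-test} become false if $H_n(v)/n$ in Definition~\ref{def-fd} is
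replaced by $H_n(v)/\Phi(n)$, for any function $\Phi$ with $\Phi(n)/n\to\infty$.

\paragraph{Regular dynamics and the correlation method}
For rotations of the $m$-torus, the value $0$ is obtained in~\cite{GM09} for
$C^r$ observables with $r>m$. In Section~\ref{sec-regular} we show that the
exact threshold is $r=m/2$. Section~\ref{sec-corr} treats the version of the
test based on a correlation coefficient~\cite{GMapp}. There we lower the
requirement $r>3m/2$ of~\cite{GM09} to $r>m/2$ and remove the Diophantine
condition on the rotation.

\paragraph{Earlier work}
Melbourne and Gottwald~\cite{MG08} bounded $S$ away from zero for typical
H\"older observables of uniformly hyperbolic systems and of Young towers with
exponential tails. They later treated nonuniformly expanding maps with
polynomial tails~\cite{GM16}, including intermittent maps with nonsummable decay
when the H\"older exponent is large enough. These results give finer information
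about $S$ than Theorem~\ref{thm-test}, but they require a Markov structure.

Two classical theorems require no such structure. By the theorem of Rokhlin and
Sinai~\cite{RS}, $h(v)>0$ implies that $S>0$ on some set of positive measure.
However, this set may lie in an arbitrarily short interval
(Section~\ref{sec-sharp}). By the Szeg\H o--Kolmogorov theorem~\cite{Bingham},
$S>0$ almost everywhere if $v$ is not in the closed linear span of the functions
$v\circ f^k$, $k\ge1$. This settles Theorem~\ref{thm-test} for finitely valued
series and for exact endomorphisms, but for a general real-valued series
positive entropy does not exclude exact linear prediction. For finitely valued
series, Borichev, Sodin and Weiss~\cite{BSW} showed that a gap in the spectrum
forces periodicity. It has been observed experimentally that low-pass filtering
of a chaotic signal appears not to affect its entropy~\cite{MML}.
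Theorem~\ref{thm-band} proves a statement of this kind even for ideal filters,
which have no linear inverse.

\paragraph{Method of proof}
The central step, in Section~\ref{sec-vanish}, shows that a finite-dimensional
series whose spectrum vanishes on a set of positive measure has zero entropy.
In each period of length $Ln$ we keep $n$ consecutive observations, to $n$ binary
places. This subsample has entropy about $d(v)/L$ per unit time. Together with
the frequencies in most of an arc, it approximately determines the frequencies
in a slightly smaller concentric arc. By sliding the arc we reach the whole
circle. The same subsample serves at every step, so its entropy is counted only
once, and we obtain $h(v)\le d(v)/L$ for all $L$. The idea of spreading a zero
set by polynomial estimates comes from Bernstein's quasianalyticity theorem
(see~\cite{BNS}) and from work of Nazarov~\cite{Nazarov}. A joining argument in
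Section~\ref{sec-chaotic} then yields Theorem~\ref{thm-band}.

\paragraph{}
Section~\ref{sec-discussion} discusses what remains open. Before turning to the
main results we verify Proposition~\ref{prop-fd}.

\begin{pfof}{Proposition~\ref{prop-fd}}
Case (a) is case (b) with the trivial partition. There are $C,\beta>0$ such that
for all $\epsilon\le1$, the space $X$ is covered by at most $C\epsilon^{-\beta}$
sets of diameter at most $\epsilon$. Fix an itinerary $i_0,\dots,i_{n-1}$, and put
$\Lambda=\prod_j\Lambda_{i_j}$ and $\epsilon=\Lambda^{-1}(2^n\Lambda)^{-1/\alpha}$.
If $x,y$ have this itinerary and are within distance $\epsilon$, then
\[
|v(f^jx)-v(f^jy)|\le\Lambda(\Lambda\epsilon)^\alpha=2^{-n},\qquad 0\le j<n.
\]
Hence, given the itinerary, the vector in Definition~\ref{def-fd} takes at most
$2^nC\epsilon^{-\beta}$ values. The itinerary has entropy $O(n)$, and the expected
value of $\log\Lambda$ is $n\sum_i\mu(X_i)\log\Lambda_i$. Therefore $H_n(v)=O(n)$.
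\end{pfof}

\section{The case of regular dynamics}
\label{sec-regular}

Let $\sigma_w$ denote the spectral measure of $w\in L^2$, so that
$\|\psi(U)w\|_2^2=\int_\T|\psi|^2\,d\sigma_w$ for bounded Borel functions $\psi$.
For any system,
\begin{align} \label{eq-Fejer}
M_c(n)=\int_\T F_n(c+\theta)\,d\sigma_v(\theta),\qquad
F_n(\theta)=\frac{1-\cos n\theta}{1-\cos\theta}.
\end{align}
In this section $f(x)=x+\omega$ is an ergodic rotation of $\T^m$ and
$v(x)=\sum_{\ell\in\Z^m}v_\ell e^{i\ell\cdot x}$. Then
$M_c(n)=\sum_\ell|v_\ell|^2F_n(c+\ell\cdot\omega)$. We use the Sobolev space
$H^r$, defined by $\sum_\ell(1+|\ell|)^{2r}|v_\ell|^2<\infty$. Since
$C^r\subset H^{r'}$ for all $r'<r$, part (a) below also holds for $v\in C^r$.

\begin{thm} \label{thm-qp}
(a) Let $r>0$ and $0\ne v\in H^r$. Then for almost every $c$,
\[
0\le K_c^+\le\max\{0,1-2r/m\}.
\]
If $r>m/2$, then $M_c(n)$ is bounded in $n$ for almost every $c$.

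(b) For each $r\in(0,m/2)$ there is $v\in C^r\cap H^r$ such that $K_c=1-2r/m$
for almost every $(\omega,c)$.
\end{thm}

\begin{proof}
(a) The inequality $K_c^+\ge0$ holds for every nonzero
observable~\cite[Proposition~1.4]{GM09}. Let $s\in[0,1]$ with $s>1-2r/m$, and
write $|\theta|$ for the distance from $\theta$ to $2\pi\Z$. Since
$F_n(\theta)\le\min\{n^2,\pi^2|\theta|^{-2}\}$, we have
\[
M_c(n)\le\pi^2n^s\,\Sigma_s(c),\qquad
\Sigma_s(c)=\sum_\ell|v_\ell|^2\,|c+\ell\cdot\omega|^{s-2}.
\]
Choose $p$ with $m/(m+2r)<p<1/(2-s)$. Then $p<1$ and $2rp/(1-p)>m$, so H\"older's
inequality gives $\sum_\ell|v_\ell|^{2p}<\infty$. Hence
\[
\int_\T\Sigma_s(c)^p\,dc\le\sum_\ell|v_\ell|^{2p}\int_\T|c|^{-p(2-s)}\,dc<\infty,
\]
and $\Sigma_s(c)<\infty$ almost everywhere. If $r>m/2$ we take $s=0$. Otherwise we
let $s$ decrease to $1-2r/m$ along a sequence.

(b) The Rudin--Shapiro signs $\epsilon_j=\pm1$ satisfy
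$|\sum_{0\le j<2^k}\epsilon_je^{ijt}|\le2^{(k+1)/2}$ for all $k$ and
$t$~\cite{Katzn}. Define
\[
u_k(x)=\prod_{\nu=1}^m\sum_{j=0}^{2^k-1}\epsilon_je^{i(2^k+j)x_\nu},\qquad
v=\sum_{k\ge1}k^{-2}2^{-k(r+m/2)}\operatorname{Re}u_k.
\]
By Bernstein's inequality $\|u_k\|_{C^r}=O(2^{k(r+m/2)})$, so $v\in C^r$.
The nonzero coefficients of $v$ are indexed by the sets $\pm\Gamma_k$, where
$\Gamma_k=\{2^k,\dots,2^{k+1}-1\}^m$, and there
$|v_\ell|=\frac12k^{-2}2^{-k(r+m/2)}$. Thus $v\in H^r$.

For uniformly distributed $(\omega,c)$, the variables $c+\ell\cdot\omega$ are
uniform and pairwise independent. For large $k$, the number of $\ell\in\Gamma_k$
with $|c+\ell\cdot\omega|\le k^22^{-km}$ therefore has mean $k^2/\pi$ and
variance at most $k^2/\pi$. It vanishes with probability at most $\pi/k^2$. By the
Borel--Cantelli lemma, almost surely such an $\ell$ exists for all large $k$.
Given large $n$, take the least $k$ with $k^22^{-km}\le1/n$, so that
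$2^{km}=n^{1+o(1)}$. Since $F_n(\theta)\ge4n^2/\pi^2$ for $|\theta|\le1/n$, this
single term gives $M_c(n)\ge n^{1-2r/m-o(1)}$. Part (a) supplies the matching
upper bound.
\end{proof}

\begin{rmk}
The upper limit in part (a) is needed. For $v\equiv1$ and $c\ne0$ we have
$M_c(n)=F_n(c)$, and by Dirichlet's theorem this is $O(n^{-2})$ along a subsequence.
\end{rmk}

\section{The case of chaotic dynamics}
\label{sec-chaotic}

We first list the facts from entropy theory that we use
(see~\cite{Glasner,Parry}). Let $g$ be an invertible measure-preserving map of a
standard probability space, not necessarily ergodic. A $\sigma$-algebra $\cA$ is
\emph{invariant} if $g^{-1}\cA=\cA$, and then $h(g,\cA)$ denotes the entropy of
$g$ on $\cA$. For a partition $\xi$ of finite entropy, put
$\xi^g=\bigvee_{k\in\Z}g^{-k}\xi$ and $\xi_g^-=\bigvee_{k\ge1}g^{-k}\xi$. For
invariant $\cA'\subset\cA$ and $\cB$, and for $T\ge1$,
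\begin{align}
h(g^T,\cA) & =T\,h(g,\cA), \label{eq-E1}\\
h(g,\cA\vee\cB)+h(g,\cA') & \le h(g,\cA'\vee\cB)+h(g,\cA), \label{eq-E2}\\
h(g,\xi^g\vee\cB) & =h(g,\cB)+H(\xi\mid\xi_g^-\vee\cB). \label{eq-E3}
\end{align}
Inequality~\eqref{eq-E2} follows from the submodularity of Shannon entropy by
passing to the limit along increasing finite partitions. With $\cA'$ trivial it
says that entropy is subadditive. Identity~\eqref{eq-E3} is Pinsker's formula.

For our ergodic map $f$ we also use two theorems of Rokhlin and
Sinai~\cite{RS,Parry}.
\begin{description}
\item[(RS1)] For each finite partition $\xi$, the tail
$\bigcap_{k\ge1}\bigvee_{j\ge k}f^{-j}\xi$ is contained in $\cP$.
\item[(RS2)] Each function orthogonal to $L^2(\cP)$ has absolutely continuous
spectral measure.
\end{description}

The following theorem is proved in Section~\ref{sec-vanish}. It is stated without
ergodicity because we apply it to a joining. The quantities $d(v)$ and $h(v)$ are
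defined as before.

\begin{thm} \label{thm-vanish}
Let $f$ be an invertible measure-preserving map of a standard probability space,
not necessarily ergodic. Let $v\in L^2$ be real-valued with $d(v)<\infty$.
Suppose that $\sigma_v$ is absolutely continuous, and that $\sigma_v(E)=0$ for
some Borel set $E$ with $|E|>0$. Then $h(v)=0$.
\end{thm}

We also need a standard relative form of Pinsker's theorem that zero entropy and
completely positive entropy are disjoint. We include its short proof.

\begin{lemma} \label{lem-indep}
Let $\lambda$ be a probability measure on $X\times X$ that is invariant under
$g=f\times f$ and has first marginal $\mu$. Let $\cZ$ be an invariant
$\sigma$-algebra on $X\times X$ with $h(g,\cZ)=0$. If $u\in L^2(\mu)$ and
$\E(u\mid\cP)=0$, then $(x,x')\mapsto u(x)$ is orthogonal to $L^2(\cZ,\lambda)$.
\end{lemma}

\begin{proof}
Regard $\cP$ and the finite partitions $\xi$ of $X$ as depending on the first
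coordinate. By subadditivity, $\cZ'=\cZ\vee\cP$ has zero entropy. Applying
\eqref{eq-E3} to $g^k$ gives
\[
H(\xi\mid\cZ')\ge H(\xi\mid\xi_{g^k}^-\vee\cZ')
=h(g^k,\xi^{g^k}\vee\cZ')\ge H(\xi\mid\xi_{g^k}^-)
\ge H\Bigl(\xi\Bigm|\bigvee_{j\ge k}g^{-j}\xi\Bigr).
\]
Letting $k\to\infty$ and using (RS1), we obtain $H(\xi\mid\cZ')\ge H(\xi\mid\cP)$.
Since $\cP\subset\cZ'$, equality holds, and so
$\E(1_A\mid\cZ')=\E(1_A\mid\cP)$ for all $A\in\xi$. As $\xi$ is arbitrary,
$\E(u\mid\cZ')=\E(u\mid\cP)=0$.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-band}}
Let $\cB=\cA_E\vee\cP$, and let $\lambda$ be the relatively independent joining
of $\mu$ with itself over $\cB$. This is the $f\times f$-invariant measure defined by
\[
\int a(x)b(x')\,d\lambda=\int_X\E(a\mid\cB)\,\E(b\mid\cB)\,d\mu .
\]
If $a$ is $\cB$-measurable, then $a(x)=a(x')$ for $\lambda$-almost every $(x,x')$.

Consider $w(x,x')=v(x)-v(x')$. Both coordinate projections intertwine the unitary
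operators, so $w_A(x,x')=v_A(x)-v_A(x')$ for each Borel set $A\subset\T$. In
particular $w_E=0$, that is, $\sigma_w(E)=0$. If $|A|=0$, then by (RS2),
\[
v_A-\E(v_A\mid\cP)=1_A(U)\bigl(v-\E(v\mid\cP)\bigr)=0,
\]
and hence $w_A=0$. Thus $\sigma_w$ is absolutely continuous. Next,
$\lfloor2^nv(x)\rfloor$ and $\lfloor2^nv(x')\rfloor$ leave at most two
possibilities for $\lfloor2^nw(x,x')\rfloor$. Hence
$H_n(w)\le2H_n(v)+n\log2$ and $d(w)<\infty$. By Theorem~\ref{thm-vanish}, $h(w)=0$.

Let $u=v-\E(v\mid\cB)$. Then $\E(u\mid\cB)=0$, and so $\E(u\mid\cP)=0$. By
Lemma~\ref{lem-indep},
\[
0=\int u(x)\bigl(v(x)-v(x')\bigr)\,d\lambda=\int_Xuv\,d\mu=\|u\|_2^2 .
\]
Therefore $v$ is $\cB$-measurable. Finally, $\cA_E\subset\cA_\T\subset\cA_E\vee\cP$,
so subadditivity gives $h(v_E)=h(v)$.
\end{pfof}

\begin{pfof}{Theorem~\ref{thm-test}}
Write $d\sigma_v=s(\theta)\,d\theta+d\sigma'$, where $\sigma'$ is carried by a
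Borel set $N$ with $|N|=0$. By~\eqref{eq-Fejer}, $M_c(n)/n$ is a Fej\'er mean of
$\sigma_v$. The Fej\'er--Lebesgue theorem for
measures~\cite[Chapter~III, \S8]{Zygmund} shows that $S(c)$ exists and equals
$2\pi s(-c)<\infty$ for almost every $c$.

Let $E=\{s=0\}\setminus N$. Then $\sigma_v(E)=0$, so $v_E=0$. If $|E|>0$, then
Theorem~\ref{thm-band} gives $h(v)=0$, contrary to assumption. Hence $S(c)>0$ for
almost every $c$, and for such $c$ we have $\log M_c(n)=\log n+O(1)$.
\end{pfof}

\begin{pfof}{Corollary~\ref{cor-lip}}
The first statement follows from Proposition~\ref{prop-fd}(a) and
Theorem~\ref{thm-test}. The excluded observables form the kernel of the bounded
operator $Qv=v-\E(v\mid\cP)$, which takes values in $L^2$ of the natural
extension. Suppose that this kernel has finite codimension. H\"older functions are
dense in $L^2(X,\mu)$, so $QL^2(X,\mu)$ is then finite-dimensional. It is mapped
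into itself by $U$, and it is nonzero because the entropy is positive. Hence it
contains an eigenfunction of $U$, which contradicts (RS2).
\end{pfof}

\section{Vanishing spectrum implies zero entropy}
\label{sec-vanish}

In this section we prove Theorem~\ref{thm-vanish}, and its hypotheses are in force
throughout. The partitions $\xi_k$ defined by $\lfloor2^kv\rfloor$ have finite
entropy and increase to the $\sigma$-algebra generated by $v$. Moreover
$h(f,\xi_k)\le H_n(v)/n$ for $n\ge k$. Hence
\begin{align} \label{eq-finite}
h(v)\le d(v)<\infty.
\end{align}

We shall use the following observation. Suppose that $f^{-T}\cB=\cB$ and that $\psi$
is a bounded Borel function of period $2\pi/T$. Then
\begin{align} \label{eq-periodic}
\psi(U)L^2(\cB)\subset L^2(\cB),
\end{align}
because $\psi(U)$ is a bounded Borel function of $U^T$, and $L^2(\cB)$ is invariant
under $U^{\pm T}$. Taking $T=1$, we see that if $\psi$ vanishes outside $G$, then
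$\psi(U)v=\psi(U)v_G$ is $\cA_G$-measurable. In particular, $\cA_G$ increases with $G$.

Fix an integer $L\ge1$, and choose $\delta\in(0,\frac14]$ so small that
\begin{align} \label{eq-delta}
L\delta\log(e/\delta)\le\sqrt\delta/16 .
\end{align}
Let $\gamma\in(0,\frac12]$ be the reciprocal of an integer, and put
$\kappa=\gamma\sqrt\delta/30$. Given a closed arc $J\subset\T$ of length $2\gamma$,
let $J'$ be the concentric closed arc of length $2(1-\delta)\gamma$. We always write
$T=Ln$. Limits are taken as $n\to\infty$ with $L,\delta,\gamma$ fixed.

\subsection{An interpolating polynomial}

\begin{lemma} \label{lem-poly}
Let $n\ge15$ and $\theta\in J'$. Let $Z$ be a set of at most $\delta\gamma T$ points
of $J\setminus\{\theta\}$, each of the form $\theta+2\pi l/T$ with $l\in\Z$. Then
there is $P(\phi)=\sum_{j=0}^{n-1}a_je^{ij\phi}$ such that
\begin{itemize}
\item[(a)] $P(\theta)=1$, and $P=0$ on $Z$;
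\item[(b)] $|P|\le2e^{-\kappa n}$ on $\T\setminus J$;
\item[(c)] $|P|\le e^{n/2}$ on $\T$.
\end{itemize}
When the set of integers $l$ is fixed, the $a_j$ depend continuously on $\theta$.
\end{lemma}

\begin{proof}
By translation we may take $J=[-\gamma,\gamma]$. List the points of $Z$ as
$\zeta_1,\dots,\zeta_b$ in order of distance from $\theta$. Then
$\pi l/T\le|\zeta_l-\theta|\le2\gamma$. Define
\[
R(\phi)=\prod_{l=1}^b
\frac{e^{i\phi/\gamma}-e^{i\zeta_l/\gamma}}{e^{i\theta/\gamma}-e^{i\zeta_l/\gamma}} .
\]
This is a polynomial in $e^{i\phi}$ of degree $b/\gamma\le\delta Ln\le n/32$, and it
satisfies (a). Since $|e^{iy}-1|\ge2|y|/\pi$ for $|y|\le\pi$, the $l$-th factor has
modulus at most $\gamma T/l$. Using $b\le\delta\gamma T$ and~\eqref{eq-delta}, we obtain
\begin{align} \label{eq-R}
|R|\le\frac{(\gamma T)^b}{b!}=\delta^{-b}\frac{(\delta\gamma T)^b}{b!}
\le\exp\bigl(\gamma T\delta\log(e/\delta)\bigr)\le e^{\gamma\sqrt\delta\,n/16}.
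\end{align}

Next, let $k=\lfloor n/4\rfloor$, so that $k\ge n/5$, and let $C_{2k}$ be the Chebyshev
polynomial of degree $2k$. We have $|C_{2k}|\le1$ on $[-1,1]$, and for $y\ge1$,
\[
\tfrac12\bigl(y+\sqrt{y^2-1}\bigr)^{2k}\le C_{2k}(y)\le\bigl(y+\sqrt{y^2-1}\bigr)^{2k},
\qquad C_{2k}(y)\ge1 .
\]
Since $C_{2k}$ is even, the function
\[
Q(\phi)=C_{2k}\Bigl(\frac{\cos(\phi/2)}{\cos(\gamma/2)}\Bigr)
\]
is a trigonometric polynomial with frequencies in $[-k,k]$. Outside $J$ we have
$|Q|\le1$. Since $\sec(\gamma/2)+\tan(\gamma/2)\le e^\gamma$, we have
$|Q|\le e^{\gamma n/2}$ everywhere.

At $\phi=\theta$, the argument $y$ of $C_{2k}$ satisfies
\[
y-1\ge\cos\frac{(1-\delta)\gamma}{2}-\cos\frac\gamma2
\ge\frac{\delta\gamma}{2}\sin\frac{3\gamma}{8}\ge\frac{\delta\gamma^2}{8}.
\]
Hence $y+\sqrt{y^2-1}\ge1+\gamma\sqrt\delta/2\ge e^{\gamma\sqrt\delta/4}$, and so
\begin{align} \label{eq-Q}
Q(\theta)\ge\max\bigl\{1,\tfrac12e^{\gamma\sqrt\delta\,n/10}\bigr\}.
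\end{align}

Now set $P(\phi)=e^{ik(\phi-\theta)}Q(\phi)R(\phi)/Q(\theta)$. Its frequencies lie in
$[0,n/2+n/32]$, and (a) holds. Part (b) follows from~\eqref{eq-R} and~\eqref{eq-Q},
since $\frac1{10}-\frac1{16}>\frac1{30}$. For (c), we have
$|P|\le e^{\gamma n/2+\gamma n/32}\le e^{n/2}$. Continuity in $\theta$ is clear from
the formula.
\end{proof}

\subsection{Recovering an arc of frequencies}

Let $\tilde v=2^{-n}\lfloor2^nv\rfloor$, and let $\cW_n$ be the $\sigma$-algebra
generated by the subsample
\[
\tilde v\circ f^{kT+j},\qquad k\in\Z,\quad 0\le j<n .
\]
It is invariant under $f^T$, and
\begin{align} \label{eq-W}
h(f^T,\cW_n)\le H_n(v).
\end{align}
Note that $\cW_n$ does not depend on the arc $J$.

\begin{lemma} \label{lem-recover}
Let $G\subset\T$ be a Borel set with $|J\setminus G|\le\delta|J|$. Then
\[
\sup_{t\in\Z}\,\dist_{L^2}\bigl(U^tv_{G\cup J'},\,L^2(\cA_G\vee\cW_n)\bigr)\to0 .
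\]
\end{lemma}

\begin{proof}
Put $B=J\setminus G$. For $\phi\in\T$, write $\phi_l=\phi+2\pi l/T$, and let
$N_T(\phi)=\sum_{l=0}^{T-1}1_B(\phi_l)$. The Fourier coefficients of $N_T/T$ agree with
those of $1_B$ at multiples of $T$ and vanish elsewhere. Hence $N_T/T$ converges in
$L^2(\T)$ to the constant $|B|/2\pi\le\delta\gamma/\pi$. Define
\[
Y_n=\{\theta\in J'\setminus G:N_T(\theta)\le\delta\gamma T\},\qquad
Y_n'=(J'\setminus G)\setminus Y_n .
\]
Then $|Y_n'|\to0$. Since $\sigma_v$ is absolutely continuous, $\sigma_v(Y_n')\to0$.

For $\theta\in Y_n$, let $P_\theta(\phi)=\sum_{j=0}^{n-1}a_j(\theta)e^{ij\phi}$ be given
by Lemma~\ref{lem-poly} with $Z=B\cap\{\theta_1,\dots,\theta_{T-1}\}$. For
$\theta\notin Y_n$, put $P_\theta=0$. There are only finitely many possibilities for
the set $\{l:\theta_l\in B\}$, so the $a_j$ are Borel functions. They are bounded by
Lemma~\ref{lem-poly}(c).

Fix $t\in\Z$, write $e_t(\phi)=e^{it\phi}$, and define
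\[
\Psi(\phi)=\sum_{l=0}^{T-1}e_t(\phi_l)P_{\phi_l}(\phi)
=\sum_{j=0}^{n-1}b_j(\phi)e^{ij\phi},\qquad
b_j(\phi)=\sum_{l=0}^{T-1}e_t(\phi_l)a_j(\phi_l).
\]
Then $|\Psi|\le Te^{n/2}$. Each $b_j$ has period $2\pi/T$, and $U^j\tilde v$ is
$\cW_n$-measurable for $0\le j<n$. By~\eqref{eq-periodic},
$\Psi(U)\tilde v=\sum_jb_j(U)U^j\tilde v$ is $\cW_n$-measurable.

Suppose that $\phi\notin G$. The term $l=0$ in $\Psi(\phi)$ equals
$e_t(\phi)1_{Y_n}(\phi)$. Consider a term with $l\ne0$ and $\phi_l\in Y_n$. If
$\phi\in J$, then $\phi\in B$, so $\phi$ is one of the prescribed zeros of $P_{\phi_l}$.
If $\phi\notin J$, then Lemma~\ref{lem-poly}(b) applies. Hence
\begin{align} \label{eq-Psi}
|\Psi-e_t1_{Y_n}|\le2Te^{-\kappa n}\quad\text{on $\T\setminus G$.}
\end{align}

The function $w=\Psi(U)\tilde v+\bigl((e_t-\Psi)1_G\bigr)(U)v$ is
$\cA_G\vee\cW_n$-measurable, and
\[
U^tv_{G\cup J'}-w=\Psi(U)(v-\tilde v)+\bigl((e_t1_{J'}-\Psi)1_{\T\setminus G}\bigr)(U)v .
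\]
Since $|v-\tilde v|\le2^{-n}$, it follows from~\eqref{eq-Psi} that
\[
\|U^tv_{G\cup J'}-w\|_2\le Te^{n/2}2^{-n}+2Te^{-\kappa n}\|v\|_2+\sigma_v(Y_n')^{1/2}.
\]
The right-hand side is independent of $t$ and tends to zero.
\end{proof}

\subsection{The entropy estimate}

\begin{lemma} \label{lem-entropy}
Let $G\subset\T$ be a Borel set with $|J\setminus G|\le\delta|J|$. Then
\[
h(f^T,\cA_{G\cup J'}\vee\cW_n)\le h(f^T,\cA_G\vee\cW_n)+o(T).
\]
\end{lemma}

\begin{proof}
Write $u=v_{G\cup J'}$, $\cA=\cA_{G\cup J'}$ and $\cB_n=\cA_G\vee\cW_n$. Let
$\epsilon>0$. By~\eqref{eq-finite}, $h(f,\cA)<\infty$. Hence we can choose a finite
partition of $\C$ into rectangles (some unbounded), with edges of measure zero for the
law of $u$, whose preimage $\xi$ under $u$ satisfies
\[
h(f,\xi^f)>h(f,\cA)-\epsilon .
\]
Indeed, there is an increasing sequence of such partitions generating the
$\sigma$-algebra of $u$, and the Kolmogorov--Sinai theorem applies.

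By Lemma~\ref{lem-recover}, there are positive numbers $\epsilon_n\to0$ such that each
$U^tu$ is within $L^2$ distance $\epsilon_n$ of a $\cB_n$-measurable function. These two
functions take values in the same rectangle outside a set of measure at most
\[
\epsilon_n+\mu\bigl\{\dist(u,\text{edges})\le\sqrt{\epsilon_n}\bigr\}.
\]
This bound is independent of $t$ and tends to zero. By Fano's inequality,
\[
\eta_n=\sup_{t\in\Z}H(f^{-t}\xi\mid\cB_n)\to0 .
\]
The partition $\bigvee_{t=0}^{T-1}f^{-t}\xi$ generates $\xi^f$ under $f^T$.
Applying~\eqref{eq-E2} and~\eqref{eq-E1}, and then~\eqref{eq-E3}, we obtain
\[
h(f^T,\cA\vee\cB_n)\le h(f^T,\xi^f\vee\cB_n)+T\epsilon
\le h(f^T,\cB_n)+T\eta_n+T\epsilon .
\]
Since $\cA\vee\cB_n=\cA\vee\cW_n$ and $\epsilon$ is arbitrary, the lemma follows.
\end{proof}

\begin{pfof}{Theorem~\ref{thm-vanish}}
Fix $L$ and $\delta$ as in~\eqref{eq-delta}. By the Lebesgue density theorem, we can
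choose $\gamma$ (the reciprocal of an integer) and an arc $J_0$ of length $2\gamma$ with
$|J_0\setminus E|\le\delta|J_0|$. Define
\[
J_k=J_0+k\delta\gamma,\qquad G_0=E,\qquad G_{k+1}=G_k\cup J_k' .
\]
For $k\ge1$, the arc $J_{k-1}'$ lies in both $J_k$ and $G_k$. Hence
$|J_k\setminus G_k|\le\delta|J_k|$ for all $k\ge0$. Consecutive arcs $J_k'$ overlap, so
$G_q=\T$ for some $q$ that is independent of $n$.

Since $v_E=0$, the $\sigma$-algebra $\cA_{G_0}$ is trivial. Applying
Lemma~\ref{lem-entropy} $q$ times, and then~\eqref{eq-W}, gives
\[
T\,h(v)\le h(f^T,\cA_{G_q}\vee\cW_n)\le h(f^T,\cW_n)+o(T)\le H_n(v)+o(T).
\]
Dividing by $T=Ln$ and taking the lower limit, we obtain $h(v)\le d(v)/L$. This holds
for every $L$, so $h(v)=0$.
\end{pfof}

\section{Positive entropy without finite dimension}
\label{sec-sharp}

We now show that linear growth of $H_n(v)$ along a subsequence cannot be replaced by
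any faster rate. Let $f$ be the shift on $X=\{-1,1\}^\Z$ with the uniform Bernoulli
measure, so that $\cP$ is trivial.

\begin{thm} \label{thm-sharp}
Suppose that $\Phi(n)/n\to\infty$, and let $\epsilon\in(0,\pi)$. There is a continuous
observable $v$ with $h(v)>0$ such that $H_n(v)\le\Phi(n)$ for infinitely many $n$, and
$\sigma_v$ is supported in $[-\epsilon,\epsilon]$. In particular, $M_c(n)$ is bounded
in $n$ for every $c\in(\epsilon,2\pi-\epsilon)$.
\end{thm}

\begin{proof}
We use the classical construction of a bump function as an infinite convolution. Let
$2\le n_1<n_2<\cdots$ be integers to be chosen, and put $\tau_j=\epsilon2^{-j}/n_j$. Let
$Y$ be a sum of independent random variables, of which $n_j$ are uniform on
$[-\tau_j,\tau_j]$ for each $j$. Then $|Y|\le\epsilon$. The numbers $a_k=\E e^{ikY}$ are
real and even in $k$, with $a_0=1$ and
\[
|a_k|\le(\tau_j|k|)^{-n_j}\quad\text{for all $j\ge1$ and $k\ne0$.}
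\]
Thus $A(\theta)=\sum_ka_ke^{ik\theta}$ is continuous. It is $2\pi$ times the density of
$Y$, so it vanishes outside $[-\epsilon,\epsilon]$.

The observable $v(x)=\sum_ka_kx_k$ is continuous and is not almost everywhere constant,
so $h(v)>0$. Its spectral measure is $|A|^2d\theta/2\pi$. The statement about $M_c(n)$
now follows from~\eqref{eq-Fejer}.

Let $N_j=\lceil4/\tau_j\rceil$. Then
\[
\sum_{|k|>N_j}|a_k|\le2\int_{4/\tau_j}^\infty(\tau_jy)^{-n_j}\,dy
\le2^{j+4}\epsilon^{-1}4^{-n_j}\le2^{-n_j-1},
\]
provided $n_j$ is large. The symbols $x_k$ with $-N_j\le k<n_j+N_j$ therefore confine
each $v\circ f^i$, $0\le i<n_j$, to an interval of length $2^{-n_j}$. Hence
\[
H_{n_j}(v)\le(2n_j+2N_j)\log2\le C_jn_j,
\]
where $C_j$ depends only on $j$ and $\epsilon$. It remains to choose each $n_j$ so large
that also $C_jn_j\le\Phi(n_j)$.
\end{proof}

\begin{rmk}
This example shows that ``H\"older'' cannot be replaced by ``continuous'' in
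Corollary~\ref{cor-lip}. The same time series is produced by a Lipschitz observable of a
Lipschitz map, namely the shift on $[-\|v\|_\infty,\|v\|_\infty]^\Z$ with the metric
$\sum_k2^{-|k|}|y_k-y_k'|$. So the assumption of finite box dimension cannot be dropped
either.
\end{rmk}

\section{Correlation method}
\label{sec-corr}

The implementation of the test in~\cite{GMapp} uses
$D_c(n)=M_c(n)-(\int_Xv\,d\mu)^2F_n(c)$. Let $r_c(n)$ be the correlation coefficient of
the vectors $(1,\dots,n)$ and $(D_c(1),\dots,D_c(n))$. The output of this version of the
test is $K_c^{\rm corr}=\lim_{n\to\infty}r_c(n)$. Note that the variance of the first
vector is $(n^2-1)/12$.

\subsection{Quasiperiodic case}

\begin{thm}
Let $f$ be any ergodic rotation of $\T^m$, and let $v\in H^r$ be nonconstant, where
$r>m/2$. Then $K_c^{\rm corr}=0$ for almost every $c$.
\end{thm}

\begin{proof}
With $\theta_\ell=c+\ell\cdot\omega$, we have
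\[
D_c(j)=\sum_{\ell\ne0}\frac{|v_\ell|^2}{1-\cos\theta_\ell}\,(1-\cos j\theta_\ell).
\]
For almost every $c$, the proof of Theorem~\ref{thm-qp} gives $\Sigma_0(c)<\infty$. The
series then converges uniformly in $j\in\Z$, so $D_c$ is Bohr almost periodic. Let
$\bar D$ be its mean. The sequence is not constant, since $D_c(0)=0<D_c(1)$. Hence the
variance of $(D_c(1),\dots,D_c(n))$ converges to a positive limit.

On the other hand, $\sum_{j=1}^k(D_c(j)-\bar D)=o(k)$. Summation by parts shows that the
covariance of the two vectors is
\[
\frac1n\sum_{j=1}^n\Bigl(j-\frac{n+1}{2}\Bigr)\bigl(D_c(j)-\bar D\bigr)=o(n).
\]
Therefore $r_c(n)\to0$.
\end{proof}

\subsection{Chaotic case}

\begin{thm}
Suppose that $d(v)<\infty$ and $h(v)>0$. Then $K_c^{\rm corr}=1$ for almost every $c$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm-test}, for almost every $c$ we have $D_c(j)=S(c)j+e(j)$ with $S(c)>0$
and $e(j)=o(j)$. We conclude as in~\cite[Theorem~6.2]{GM09}. The vector
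$(e(1),\dots,e(n))$ has variance $o(n^2)$. Hence the covariance of the two vectors is
$S(c)n^2/12+o(n^2)$, and the variance of the second is $S(c)^2n^2/12+o(n^2)$. Therefore
$r_c(n)\to1$.
\end{proof}

\section{Discussion}
\label{sec-discussion}

We have shown that, in the limit of infinite data, the $0$--$1$ test never misses
positive entropy in a finite-dimensional time series. If the test fails to return $1$ on a
set of frequencies of positive measure, then the series has zero entropy. This holds for
both versions of the test and for every ergodic measure. In particular, the possibility
raised in~\cite[Remark~3.7]{GM09}, of a chaotic series whose spectrum vanishes on an
interval, is ruled out in finite dimensions, although Theorem~\ref{thm-sharp} shows that
it occurs in general.

Our conclusions hold for almost every $c$. Under the stronger hypotheses of~\cite{GM09},
only finitely many values of $c$ are excluded, and we make no such claim here. Nor do we
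obtain a rate of convergence or a lower bound on $S$. Likewise, the proof of
Theorem~\ref{thm-band} shows that the filtered series determines the original one, but it
gives no algorithm and no stability estimate.

The converse of Theorem~\ref{thm-test} is false. The skew shift
$f(x,y)=(x+\omega,y+x)$ on $\T^2$ has zero entropy, yet $v=\cos y$ gives $M_c(n)=n/2$ for
all $c$. Gottwald and Melbourne~\cite[Section~7]{GM09} asked whether a typical smooth
system is either quasiperiodic or has a power spectrum that is positive almost
everywhere. Corollary~\ref{cor-lip} gives the second alternative for every system of
positive entropy, for all H\"older observables outside a subspace of infinite codimension.
What remains of their question concerns systems of zero entropy, and we do not settle it.

\end{document}
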